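\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\newcommand{\dW}{d_{\mathrm{W}}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\Gini}{Gini}
\DeclareMathOperator{\sgn}{sgn}

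\title{Online Fisher Markets with General Utilities:\\ Equal-Income Limits and Optimal Income Lotteries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an online Fisher market, a planner posts prices to budget-constrained users who arrive one at a time, and observes only what they buy. For linear utilities, this feedback suffices to approach the equilibrium from equal incomes. We determine which efficient outcomes it can deliver for arbitrary concave utilities. We prove that posted prices can guarantee a distribution of real incomes, with vanishing waste and with a number of users subexponential in the number $m$ of goods, if and only if that distribution has a nonincreasing density on $(0,\infty)$. Necessity, our main result, is an algorithmic converse to Hildenbrand's law of demand. It implies that, in the worst case and for $e^{\Omega(m)}$ arrivals, every policy that nearly respects the capacities has linear regret. If the policy is also efficient, it turns equal budgets into real incomes with Gini coefficient at least $1/3-o(1)$ and geometric mean at most $2/e+o(1)$. Both constants are tight. They are attained, for all preferences, by a revealed preference algorithm that never exceeds the capacities and wastes an $O(\sqrt{m\log n/n})$ fraction of the goods over $n$ arrivals. Finally, for offline markets with concave utilities, we improve the best known efficient approximation of equilibrium demand from $1/2$ to $2\sqrt2-2-\epsilon\approx0.828$.
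\end{abstract}

\section{Introduction}

A competitive equilibrium from equal incomes divides scarce goods both efficiently and fairly~\citep{varian}. Every user receives the same budget of artificial currency, and prices are set so that the users' favorite affordable bundles exhaust the supply. Much of the appeal of this Fisher market solution rests on the hope that the planner need not know anyone's preferences, because purchases reveal which prices should move.

\citet{jy} made this hope precise. In their model, $n$ users with private i.i.d.\ types arrive sequentially, and the planner adjusts posted prices using past purchases alone. For linear utilities they obtain $O(\sqrt n)$ regret with respect to the equilibrium allocation, and they leave general concave utilities open.

The main new feature of general utilities is that the composition of a user's purchase changes with her income. With such income effects, equilibria no longer solve the Eisenberg--Gale program, and they are PPAD-hard to compute~\citep{ct,vy}. An online planner, however, has an instrument that the static problem lacks. Dividing the posted prices by a number is the same as multiplying the current user's budget by it, so the planner controls the distribution of real incomes. We ask which distributions allow her to allocate the goods efficiently, and we give a complete answer.

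\subsection{Examples}

\paragraph{Food assistance:} A household with few credits buys staples, and adds other foods as its allowance grows. Linear, Leontief and CES utilities cannot describe this behavior, since under all of them doubling the budget doubles the bundle.

\paragraph{Shared computing:} A user of a cluster spends tokens on her jobs in order of priority, and different jobs need different mixes of processors and memory. Her demand has both complementarities and income effects.

\subsection{Our Contributions}

We measure a user's \emph{real income} by the cost, at a common reference price, of the cheapest bundle she likes as much as her purchase. This gives measures of waste, inequality and regret that make sense for all preferences. For linear utilities, our regret is that of \citet{jy} (Section~\ref{sec:model}).

We first establish the limits of posted pricing (Theorem~\ref{thm:lower}). For every policy there is a market with concave utilities and equal budgets in which, for a number of arrivals exponential in $m$, the outcome can be nearly efficient only if the distribution of real incomes is close to one with a nonincreasing density. The accuracy in this statement is a constant, independent of $m$ and $n$. Hence no bound of the form $\mathrm{poly}(m)\,n^{1-c}$ on regret and constraint violation holds for general concave utilities. Moreover, efficiency forces a Gini coefficient of at least $1/3$ and a regret of at least $1-\log2$ per user, up to arbitrarily small errors.

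We then give a matching algorithm (Theorem~\ref{thm:upper}). It prices each good in inverse proportion to a running stock, and divides the price vector by a random number. It uses $O(m)$ operations per user and is always feasible. It works for all continuous monotone preferences, convex or not. Together, the two theorems characterize the income distributions of efficient posted pricing (Corollary~\ref{cor:char}). The most equal of these is the uniform distribution on $[0,2]$.

Finally, we apply income lotteries to offline markets (Theorem~\ref{thm:offline}). We compute prices and a deterministic, exactly clearing allocation in which every user has an affordable bundle worth at least $2\sqrt2-2-\epsilon$ times her best one. The running time is polynomial for all piecewise-linear concave utilities.

The main text gives proof sketches, and the appendix gives complete proofs.

\section{Literature Review}

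Dual price updates are a standard tool in online resource allocation~\citep{blm}, and recent first-order methods reach logarithmic regret for nondegenerate online linear programs~\citep{lyu}. Related methods learn prices from purchases when utilities are quasi-linear~\citep{rsuw}, or linear with budgets~\citep{jy}. In these models, demand is a subgradient of a convex dual function. In ours there is no such function.

The role of nonincreasing densities goes back to \citet{hild}, who proved that they make market demand monotone. Other densities suffice under restrictions on preferences~\citep{quah}. In market design, \citet{ntv} introduce competitive equilibrium from random incomes, building on the budget perturbations of \citet{budish}. \citet{nguyen} studies uniformly distributed artificial budgets and derives a quantitative law of demand, uniqueness of the allocation, and incentive properties. The idea that such budgets make a market well behaved is due to these works. Our algorithm realizes it online, with finite-sample guarantees and without reported preferences. Our lower bound shows that no posted-price method can do without Hildenbrand's condition.

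Excess demand in exchange economies is essentially arbitrary~\citep{debreu74}. Query lower bounds for fixed points~\citep{hpv} therefore lead to impossibility results for price adjustment~\citep{py}. Those results do not let the planner choose incomes. Our lower bound must hold against every income distribution outside Hildenbrand's class, even one chosen adaptively, although the same market is easy inside that class. One ingredient is a map whose approximate fixed points are hidden at the end of a long path. This idea is due to \citet{hpv}, and \citet{rub} obtained it at constant accuracy in a normalized Euclidean norm. We need a smooth version and give a self-contained construction, which also draws on the fixed-point-free maps of \citet{ls}.

For offline markets, \citet{gtv} show that maximizing Nash welfare gives every user half of her optimal utility at the dual prices, for all concave utilities. To our knowledge this was the best guarantee, even for separable piecewise-linear utilities. \citet{dfhm} show that some constant factor below one is PPAD-hard, assuming the PCP-for-PPAD conjecture. For the related case of matching markets, see \citet{lty}.

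\section{Model and Problem Formulation}\label{sec:model}

\subsection{Preliminaries and Individual Optimization Problem}

There are $m$ divisible goods and $n$ users. We choose units so that each good has capacity $n$. User $t$ has a budget $w_t\in[\underline w,1]$, where $\underline w>0$, and a utility function $u_t:\R^m_+\to\R$. The types $(w_t,u_t)$ are drawn i.i.d.\ from a distribution $\D$ that the planner does not know.

\begin{assumption}\label{as:u}
Each utility $u$ is continuous and nondecreasing, and $u(x+a\1)>u(x)$ for all $x$ and all $a>0$.
\end{assumption}

A \emph{policy} posts a strictly positive price vector $P_t$, chosen using $x_1,\dots,x_{t-1}$ and internal randomness. User $t$ then buys
\[
x_t\in\arg\max\{u_t(x):\ P_t\cdot x\le w_t,\ x\ge0\}.
\]
Ties may be broken arbitrarily, and all selections are taken to be measurable. Assumption~\ref{as:u} has the following consequence, for $q>0$:
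\begin{equation}\label{eq:rp}
\text{if $z$ is optimal at prices $q$ and budget $w$, and $u(x)\ge u(z)$, then $q\cdot x\ge w$.}
\end{equation}
We write $\avg$ for an average over the indicated index, and $\hat w=\avg_t w_t$.

\subsection{Performance Measures}

A \emph{reference price} is a vector $q\ge0$ with $q\cdot\1=\hat w$, so that the supply is worth the sum of the budgets. It may be chosen in hindsight. The \emph{real income} of user $t$, relative to her budget, is the classical money-metric quantity
\[
I_t(q)=\frac1{w_t}\inf\{q\cdot z:\ z\ge 0,\ u_t(z)\ge u_t(x_t)\}.
\]
We use the same formula for any $q\ge 0$. The \emph{income distribution} $\nu_q$ puts mass $w_t/(n\hat w)$ at $I_t(q)$. The constraint violation, waste and regret of an outcome are
\[
V_n=\max_j\big(\avg_t x_{tj}-1\big)_+,\qquad
\Delta_n=\min_q\big(1-\mean(\nu_q)\big),\qquad
R_n=\inf_q\sum_{t=1}^n w_t\log\frac1{I_t(q)},
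\]
where $q$ ranges over reference prices. The minimum exists because $I_t$ is upper semicontinuous. A feasible outcome has $\mean(\nu_q)\le1$ for every $q$, so its waste and regret are nonnegative. At a market equilibrium all real incomes equal one, and both measures vanish. The next lemma identifies $1-\Delta_n$ with the coefficient of resource utilization of \citet{debreu51}, and $R_n$ with the quantity whose expectation \citet{jy} study.

\begin{lemma}\label{lem:metrics}
If the utilities are concave, $1-\Delta_n$ is the infimum of the fractions of the supply that suffice to make every user as well off as in the outcome. If they are also homogeneous of degree one, then $R_n=U_n^*-\sum_t w_t\log u_t(x_t)$, where $U_n^*$ is the optimal value of the Eisenberg--Gale program.
\end{lemma}

\begin{proof}
The set $\sum_t\{z:u_t(z)\ge u_t(x_t)\}$ is convex. By the minimax theorem, the infimum over this set of $\max_j z_j/n=\max_q q\cdot z/(n\hat w)$ is $\max_q\mean(\nu_q)$. In the homogeneous case, $I_t(q)=u_t(x_t)c_t(q)/w_t$, where $c_t(q)$ is the cost of a unit of utility. Eisenberg--Gale duality~\citep{eis} gives $U_n^*=\inf_q\sum_tw_t\log(w_t/c_t(q))$.
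\end{proof}

For a distribution $\nu$ on $[0,\infty)$, let $T_\nu(y)=\nu((y,\infty))$ be its tail. Its Gini coefficient is $\Gini(\nu)=1-\int_0^\infty T_\nu^2/\mean(\nu)$. We use the Wasserstein distance $\dW(\nu,\mu)=\int_0^\infty|T_\nu-T_\mu|$ and the bounded-Lipschitz distance $\dBL\le\dW$, which metrizes weak convergence.

\begin{definition}
The class $\Hc$ consists of the distributions on $[0,\infty)$ with mean at most one and a convex tail. Equivalently, apart from a possible atom at zero, they have a nonincreasing density.
\end{definition}

The class $\Hc$ is weakly closed. By Khinchin's theorem~\citep[Section V.9]{feller}, its members are exactly the distributions of products $ZY$, where $Y$ is uniform on $[0,2]$, and $Z\ge0$ is independent of $Y$ with $\Ex Z\le1$.

\section{Limits of Posted Pricing}\label{sec:lower}

This section shows that an efficient policy cannot leave $\Hc$ unless it has exponentially many users to learn from.

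\begin{theorem}[Efficiency Forces a Nonincreasing Income Density]\label{thm:lower}
For every $\delta\in(0,1)$ there is $\epsilon>0$ with the following property. Let $m\ge1/\epsilon$ and $m^2\le n\le e^{\epsilon m}$, and fix any policy. There is a distribution $\D$, with unit budgets and at most $m$ different concave utilities satisfying Assumption~\ref{as:u}, under which the following holds with probability at least $1-\delta$. If $V_n\le\epsilon$ and $q$ is any reference price with $\mean(\nu_q)\ge1-\epsilon$, then
\[
\dBL(\nu_q,\Hc)\le\delta,
\]
and $\avg_t\,(I_t(q')-I_t(q))_+\le\delta$ for every reference price $q'$.
\end{theorem}

\begin{proof}[Proof sketch]
All users have nearly the same homothetic preferences. Their common price index is strictly concave in relative prices, so an efficient policy must post prices that are nearly proportional to a single vector $q$. The only remaining freedom is the scale, that is, the distribution $\nu$ of incomes.

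Each user also tilts her purchase between two goods by an amount proportional to $\pm r(W)$, where $W$ is her income. The signs cancel to first order. To second order, the tilt shifts demand \emph{toward} the dearer good, with strength $\kappa=-\int rr'\,d\nu$. A function $r$ with $\kappa>0$ exists exactly when $\nu\notin\Hc$.

We use this effect to cancel the substitution that would otherwise guide the planner to the right prices. The difficulty is that the planner chooses $\kappa$ after the market is fixed. We therefore add goods whose markets clear only when their relative price equals the strength of the effect, and we let that price set the strength of substitution. The cancellation then occurs whatever the planner chooses. The remaining clearing conditions say that $q$ encodes an approximate fixed point of a map built into the price index. Finding such a point takes exponentially many observations.
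\end{proof}

The complete proof is in Appendix~\ref{app:lower}. Demand in the hard market is single-valued, so the result does not depend on tie-breaking. The last assertion of the theorem says that no other reference price makes the outcome look better. We obtain the following quantitative limits, proved in Appendix~\ref{app:cor}.

\begin{corollary}[Inequality and Regret Lower Bounds]\label{cor:lower}
For $\delta\in(0,0.1)$, the number $\epsilon$ and the distribution $\D$ in Theorem~\ref{thm:lower} can be chosen so that, with probability at least $1-\delta$, either $V_n>\epsilon$ or all of the following hold:
\begin{enumerate}
\item[(i)] $\Gini(\nu_q)\ge\frac13-\delta$ for every reference price $q$ with $\mean(\nu_q)\ge1-\epsilon$;
\item[(ii)] if $\Delta_n\le\epsilon$, then $R_n\ge(1-\log2-\delta)\,n$;
\item[(iii)] $R_n\ge\epsilon n$, whatever the waste.
\end{enumerate}
\end{corollary}

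With unit budgets, $e^{-R_n/n}$ is the largest geometric mean of real incomes over all reference prices. Part (ii) thus limits it to about $2/e$, whereas its value at equilibrium is one.

\section{Revealed Preference Algorithm and Matching Guarantees}\label{sec:upper}

\subsection{Revealed Preference Algorithm}

Fix a target $\mu\in\Hc$ with mean one, no atom at zero, and support in $[0,A]$. The main example is the uniform distribution on $[0,2]$. Assume that $n\ge3$ and $n\ge4m\log n$, and put
\[
B=\Big\lfloor\sqrt{n/(m\log n)}\Big\rfloor\ge2,\qquad \epsilon_n=1/B\le2\sqrt{m\log n/n}.
\]
Algorithm~\ref{alg:main} starts with a stock of $B$ units of each good and releases the remaining supply at a constant rate.

\begin{algorithm}[ht]
\SetKwInOut{Input}{Input}
\Input{Number of users $n$, number of goods $m$, target distribution $\mu$ on $[0,A]$}
Initialize the stock $s_1=B\1$\;
\For{$t=1,\dots,n$}{
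\textbf{Phase I (Set Price):} Let $p_{tj}=AB/s_{tj}$ for each good $j$. Draw $Y_t\sim\mu$ and post $P_t=p_t/Y_t$\;
\textbf{Phase II (Update Stock):} Observe $x_t$ and set $s_{t+1}=s_t-x_t+(1-B/n)\1$\;
}
\caption{Posted Pricing with an Income Lottery}\label{alg:main}
\end{algorithm}

\subsection{Efficiency, Inequality and Regret Guarantees}

\begin{theorem}[Guarantees for Algorithm~\ref{alg:main}]\label{thm:upper}
Let $\D$ be any distribution satisfying Assumption~\ref{as:u}. Let $\bar p=\avg_tp_t$ and $q=\hat w\,\bar p/(\bar p\cdot\1)$.
\begin{enumerate}
\item[(i)] The outcome is always feasible, that is, $V_n=0$.
\item[(ii)] With probability at least $1-1/n$, we have $\Delta_n\le\dW(\nu_q,\mu)\le CA\epsilon_n/\underline w$, where $C$ is an absolute constant.
\item[(iii)] If $\mu$ is uniform on $[0,2]$, then $\Gini(\nu_q)=\frac13+O(\epsilon_n/\underline w)$ on the same event, and
\[
\Ex R_n\le(1-\log2)\,n\,\Ex w+32\,n\epsilon_n .
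\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof sketch]
No user can afford more than a $1/B$ fraction of any stock, which gives feasibility. The potential $\sum_j\log s_{tj}$ shows that $\bar p\cdot\1$ exceeds the average budget only slightly. Now fix a type, and let $z$ be its optimal bundle at prices $\bar p$ and budget $yw$. At time $t$ this bundle is affordable with probability at least $T_\mu(p_t\cdot z/w)$. Since $T_\mu$ is convex, the time average of this probability is at least $T_\mu(y)$. Real incomes therefore nearly dominate $\mu$. Their mean is at most one by feasibility, so their distribution is close to $\mu$.
\end{proof}

The complete proof is in Appendix~\ref{app:upper}. It does not require the prices $p_t$ to converge. Part (iii) shows that the constants $1/3$ and $1-\log2$ in Corollary~\ref{cor:lower} are exact.

To state the combined result, call a distribution $\mu$ with mean one \emph{attainable} if there are horizons $m^2\le n(m)\le e^{o(m)}$ and policies for which $V_n\to0$ and $\inf_q\dW(\nu_q,\mu)\to0$ in probability as $m\to\infty$. The convergence must be uniform over all distributions $\D$ with unit budgets and concave utilities satisfying Assumption~\ref{as:u}. Since $\mu$ has mean one, this includes vanishing waste.

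\begin{corollary}[Characterization]\label{cor:char}
A distribution with mean one is attainable if and only if it belongs to $\Hc$. In that case $n=m^2$ users suffice, with no constraint violation.
\end{corollary}

\section{Approximate Equilibria in Offline Fisher Markets}\label{sec:offline}

When all users are present and their utilities are concave, each can be given the average of her purchases under a lottery. This removes the randomness from the allocation. In this section there is one unit of each good, the budgets $w_i>0$ sum to one, and each $u_i$ is continuous, concave and nondecreasing with $u_i(0)=0$. Satiation is allowed. A \emph{cost query} returns a cheapest bundle, at given prices and in a given box, that reaches a given utility level.

\begin{theorem}[A $0.828$-Approximate Equilibrium]\label{thm:offline}
For every $\epsilon\in(0,1)$, one can compute prices $q>0$ and bundles $x_i\ge 0$ such that $\sum_ix_i=\1$ and, for every user $i$,
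\[
q\cdot x_i\le w_i,\qquad u_i(x_i)\ge(2\sqrt2-2-\epsilon)\max\{u_i(z):q\cdot z\le w_i\}.
\]
The number of cost queries, utility evaluations and arithmetic operations is polynomial in $m$, $n$, $1/\epsilon$ and $\log(1/\min_iw_i)$. For explicitly given piecewise-linear concave utilities, the running time is polynomial in the input size and $1/\epsilon$.
\end{theorem}

\begin{proof}[Proof sketch]
Give user $i$ the integral of her demand at budgets $yw_i$ over $0\le y\le\sqrt2$. This bundle costs at most $w_i$. It is a monotone function of the prices, so the ellipsoid method can clear the market. It contains the average of her demands over $\sqrt2-1\le y\le\sqrt2$. By concavity, it therefore gives her at least the fraction $\int_{\sqrt2-1}^{\sqrt2}\min\{1,y\}\,dy=2\sqrt2-2$ of her optimal utility.
\end{proof}

The complete proof is in Appendix~\ref{app:offline}.

\section{Conclusion and Future Work}

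For general concave utilities and subexponential horizons, we characterized the income distributions that posted prices can guarantee together with efficiency. They are those with a nonincreasing density. Efficiency can thus be learned quickly from purchases, but in the worst case only at the cost of as much inequality as a uniform income lottery creates.

Several questions remain. When constant waste is allowed, we show that regret is still linear, but we do not determine the best constant. Our lower bound concerns posted linear prices and horizons up to $e^{\epsilon m}$, and the dependence of $\epsilon$ on $\delta$ is not explicit. It would be useful to understand longer horizons, richer menus and restricted classes such as separable utilities. Finally, we do not claim that the offline constant $2\sqrt2-2$ is optimal.

\appendix

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

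We first construct functions that detect distance from $\Hc$, and a map with hidden fixed points. We then build the market and show that an efficient outcome far from $\Hc$ would reveal a fixed point.

In this appendix, $\ip{\cdot}{\cdot}$, $\norm{\cdot}_1$ and $\norm{\cdot}_2$ are normalized by the dimension; for example, $\norm a_1=\avg_k|a_k|$. The dot product and $|\cdot|_1$ are not normalized.

\subsection{Detecting Distance from $\Hc$}

\begin{lemma}\label{lem:test}
For every $\delta>0$ there are $\kappa_0\in(0,\frac14]$ and smooth functions $r_1,\dots,r_J$, compactly supported in $(0,\infty)$ and satisfying $|r_gr_g'|\le\frac14$, with the following property. If $\mean(\nu)\le1$ and $\dBL(\nu,\Hc)\ge\delta/2$, then $-\int r_gr_g'\,d\nu\ge3\kappa_0$ for some $g$.
\end{lemma}

\begin{proof}
Suppose that $\mean(\nu)\le 1$ and $\int rr'\,d\nu\ge0$ for every smooth $r$ compactly supported in $(0,\infty)$. Let $f\ge0$ be another such function, and let $c$ be a smooth cutoff equal to one on its support. For $a>0$, the function $r=c\sqrt{f+a}$ has $r^2=f+ac^2$. Letting $a\to0$ gives $\int f'\,d\nu\ge0$. The distributional derivative of $\nu$ on $(0,\infty)$ is thus nonpositive, so $\nu\in\Hc$.

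Consequently, the weakly open sets $\{\nu:-\int rr'\,d\nu>3\kappa\}$, over all $\kappa>0$ and all $r$ with $|rr'|\le\frac14$, cover the distributions in the statement. Those distributions form a weakly compact set, so a finite subcover exists.
\end{proof}

\subsection{A Smooth Map with Hidden Fixed Points}

Let $\tau=1/20$. Call $v_0,\dots,v_n\in\{\pm1\}^h$ \emph{nearly orthogonal} if $|\ip{v_i}{v_l}|\le\tau^2/72$ for all $i\ne l$.

\begin{lemma}\label{lem:map}
To nearly orthogonal vectors $v_0,\dots,v_n$ one can associate smooth maps $G,G^{(0)},\dots,G^{(n)}:\R^h\to[-1,1]^h$ with the following properties.
\begin{enumerate}
\item[(a)] On $[-3,3]^h$, the first and second partial derivatives of every coordinate of these maps are $O(1/h)$ and $O(1/h^2)$ respectively, with absolute constants.
\item[(b)] If $\norm{G(a)-a}_1\le\tau/3$, then $\ip{v_n}a>\tau$.
\item[(c)] The map $G^{(i)}$ depends only on $v_0,\dots,v_i$. If $\ip{v_l}a<\tau/2$ for all $l\ge i$, then $G=G^{(i)}$ near $a$.
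\end{enumerate}
\end{lemma}

\begin{proof}
For $s=(s_0,\dots,s_n)\in\R^{n+1}$, let
\[
f_i(s)=\Big(s_i-\max\big\{\tau,\max_{|l-i|\ge2}s_l\big\}\Big)_+ .
\]
At most two of the $f_i$ are positive, and if two are, their indices are adjacent. Put $H=\sum_if_i$ and, when $H>0$, $\rho=\sum_iif_i/H$. Let $\gamma:\R\to\R^{n+1}$ be the piecewise-linear path whose value at $i=0,\dots,n$ is the $i$th unit vector, extended as a constant on each side of $[0,n]$. Define the probability vector
\[
\omega(s)=\begin{cases}
\gamma(0),&H\le0.1,\\
(2-10H)\,\gamma(0)+(10H-1)\,\gamma(\rho-1),&0.1\le H\le0.2,\\
\gamma(\rho+20H-5),&0.2\le H\le0.3,\\
\gamma(\rho+1),&H\ge0.3.
\end{cases}
\]
Each $f_i$ is $2$-Lipschitz and $H$ is $8$-Lipschitz for the maximum norm. Near a point with $f_i>0$ we have $\rho-i=(f_{i+1}-f_{i-1})/H$. Hence $\omega$ is Lipschitz from the maximum norm to $|\cdot|_1$, with an absolute constant.

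We claim that
\begin{equation}\label{eq:nofix}
\norm{s-\omega(s)}_\infty\le\tau\quad\Longrightarrow\quad s_n>\tau .
\end{equation}
Under the hypothesis, $f_i>0$ implies $s_i>\tau$, and so $\omega_i>0$. Suppose that $0.1<H<0.2$. Then $\omega$ is supported on $\{0\}\cup\{l:l<\rho\}$, while the largest $i$ with $f_i>0$ satisfies $i\ge\rho$. This forces $i=\rho=0$ and $\omega=\gamma(0)$. So in every case $\omega$ lies on the path $\gamma$. Thus some $i$ has $\omega_i\ge\frac12$ and $\omega_l=0$ for $|l-i|\ge2$, which gives $H\ge f_i\ge\frac12-2\tau=0.4$. Therefore $\omega=\gamma(\rho+1)$, which is supported on $\{n\}\cup\{l:l>\rho\}$. The smallest $i$ with $f_i>0$ satisfies $i\le\rho$, so it equals $n$. This proves~\eqref{eq:nofix}.

Let $\tilde\omega$ be the convolution of $\omega$, in each coordinate, with a fixed smooth density supported on $[-\tau',\tau']$. Here $\tau'\le\tau/4$ is an absolute constant small enough that $|\tilde\omega-\omega|_1\le\tau/3$. Differentiating the density shows that the first and second partial derivatives of $\tilde\omega$ have $|\cdot|_1$-norm $O(1)$. Since $\omega$ depends only on the numbers $\max\{s_i,\tau\}$, the value of $\tilde\omega$ does not change when a coordinate varies below $3\tau/4$. Set
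\[
G(a)=\sum_i\tilde\omega_i(s(a))\,v_i,\qquad s_i(a)=\ip{v_i}a .
\]
Define $G^{(i)}$ in the same way, with $s_l(a)$ replaced by zero for all $l\ge i$. Then $\rho\le i-1$ wherever it is defined, so only $v_0,\dots,v_i$ receive weight. This proves (c).

For (a), suppose that $N$ indices have $s_i(a)\ge\tau/2$, where $a\in[-3,3]^h$. Applying Cauchy--Schwarz to the sum of the corresponding vectors gives $N\tau/2\le3(N+N^2\tau^2/72)^{1/2}$, so $N\le72/\tau^2$. Only these indices contribute in the chain rule, and $|\partial s_i/\partial a_k|=1/h$.

For (b), the hypothesis gives $\norm{s(a)-\omega(s(a))}_\infty\le\tau/3+\tau^2/72+\tau/3\le\tau$, and~\eqref{eq:nofix} applies.
\end{proof}

\subsection{Construction of the Market}

\paragraph{Constants.} Fix $\delta$, and take $\kappa_0,r_1,\dots,r_J$ from Lemma~\ref{lem:test}. Fix a smooth nondecreasing $S:[0,\infty)\to[0,1]$ that vanishes near zero and equals one on the supports of all the $r_g$. Fix a smooth $\psi:\R\to[\kappa_0/2,\infty)$ with $\psi(z)=z$ on $[\kappa_0,1]$. We choose positive constants
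\[
\beta,\quad\theta,\quad1/L,\quad\eta,\quad\epsilon\le\eta^3
\]
in this order, each sufficiently small in terms of $\delta$ and its predecessors. Constants denoted $C_0$ depend only on $\delta$. Constants in $O(\cdot)$ may also depend on $\beta,\theta,L$, but on nothing else. We write $o(1)$ for a quantity that tends to zero with $\eta$ when $\delta,\beta,\theta,L$ are fixed, uniformly in everything else.

We may assume that $m=6Jh$ for an integer $h$. Otherwise, add fewer than $6J$ goods that nobody values. They are never bought, and a reference price as in the theorem puts mass $O(\epsilon)$ on them. Removing this mass and renormalizing changes its real incomes by a factor $1+O(\epsilon)$, and cannot decrease the real incomes at any other reference price. The general case thus follows from the special case with $\delta/2$ in place of $\delta$.

\paragraph{Goods and prices.} The goods form $M=m/2$ \emph{pairs} $(\ell+,\ell-)$. The pairs form $K=M/3$ \emph{blocks} of three pairs, and the blocks form $J$ \emph{groups} of $h$ blocks. We write a normalized price vector, meaning $p\ge 0$ with $p\cdot\1=1$, as
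\[
p_{\ell\pm}=(1+\sigma_\ell\pm y_\ell)/m,\qquad \textstyle\sum_\ell\sigma_\ell=0,\qquad|y_\ell|\le1+\sigma_\ell .
\]
The maps $p\mapsto\sigma(p)$ and $p\mapsto y(p)$ are $1$-Lipschitz from $|\cdot|_1$ to $\norm\cdot_1$. The three $y$-coordinates of block $k$ are denoted $y^k=(a_k,b_k,z_k)$. The price level of block $k$ is $\pi_k=\sum_{\ell\in k}(1+\sigma_\ell)$. Since $\pi_k\le2(\pi_k-3)$ when $\pi_k>6$,
\begin{equation}\label{eq:pi}
\avg_k\pi_k=3,\qquad \frac1M\sum_{k:\,\pi_k>6}\pi_k\le2\norm\sigma_1 .
\end{equation}
For a bundle $x$, define $x^\odd\in\R^M$ by $x^\odd_\ell=(x_{\ell+}-x_{\ell-})/2$.

\paragraph{The common price index.} Consider the function
\begin{equation}\label{eq:phi}
-\tfrac12\big(\beta^4a^2+\psi(z)b^2+Lz^2\big)
\end{equation}
on $\R^3$. If $\beta^4\le\kappa_0/4$ and $L$ is large, its Hessian has all eigenvalues at most $-\beta^4$ on the ball of radius $8$. Multiply it by a smooth cutoff that is one on the ball of radius $7$ and zero outside the ball of radius $8$. Then subtract a large multiple of $\Gamma(|(a,b,z)|)$, where $\Gamma$ is smooth and zero on $[0,6]$, and $\Gamma''$ is positive, bounded and integrable on $(6,\infty)$. We obtain a smooth function $\varphi$ that equals~\eqref{eq:phi} on the ball of radius $6$, which contains $[-3,3]^3$. Its first and second derivatives are bounded, and its Hessian is negative definite everywhere.

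Let $c:\R^3\to[0,1]$ be smooth, equal to one on $[-2,2]^3$, and supported in $(-3,3)^3$. Put $\bar a_k=c(y^k)a_k$ and $\bar b_k=c(y^k)b_k$. Let $\bar a^g\in[-3,3]^h$ collect the $\bar a_k$ of group $g$, and index the coordinates of $G(\bar a^g)$ by the blocks of that group. For $G$ as in Lemma~\ref{lem:map}, define
\[
F(y)=\sum_{g=1}^J\sum_{k\in g}\big(G_k(\bar a^g)-\bar a_k\big)\bar b_k,\qquad
\Phi(y)=\sum_{k=1}^K\varphi(y^k)+\theta F(y).
\]
By Lemma~\ref{lem:map}(a), the following bounds hold with absolute constants. The first partial derivatives of $F$ are $O(1)$. Its second partial derivatives are $O(1)$ within a block, $O(1/h)$ between different blocks of a group, and zero between groups. The absolute row sums of its Hessian are therefore $O(1)$. Moreover, the rows of blocks with $y^k\notin[-3,3]^3$ vanish. For $\theta$ small relative to $\beta^4$, it follows that
\begin{equation}\label{eq:Phi}
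\Phi-\tfrac12\textstyle\sum_k\varphi(y^k)\text{ is concave},\qquad
\norm{\nabla\Phi}_\infty=O(1),\qquad
\norm{\nabla\Phi(y)-\nabla\Phi(y')}_1=O(\norm{y-y'}_1).
\end{equation}

Let $\varrho(\sigma)=\sqrt{1+\sigma^2}-1$. For normalized $p$, define
\begin{equation}\label{eq:E}
E(p)=1-\tfrac18\avg_\ell\varrho(\sigma_\ell)+\frac{3\eta^2}M\,\Phi(y),
\end{equation}
and extend $E$ homogeneously of degree one. Then $E$ is concave on $\R^m_+$, and smooth away from the origin. For normalized $p$, differentiation gives
\begin{equation}\label{eq:odd}
\nabla E(p)^\odd=3\eta^2\nabla\Phi(y).
\end{equation}
The last term of~\eqref{eq:E} is $O(\eta^2)$, since $\Phi(0)=0$ and $\norm y_1\le1$. As $\norm\sigma_1\le2$, we get $\frac34-O(\eta^2)\le E(p)\le1+O(\eta^2)$. Since $|\varrho'|\le1$, any two entries of $\nabla E(p)$ differ by at most $\frac14+O(\eta^2)$. Their $p$-weighted average is $E(p)$. Hence $E(p)$ and all entries of $\nabla E(p)$ lie in $[\frac13,2]$.

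\paragraph{Users.} A type consists of a block $k$ and two signs $\iota_1,\iota_2$, and $\D$ is uniform on the $4K\le m$ types. If block $k$ is in group $g$, write $r=r_g$ and attach to its three pairs the functions
\[
\zeta_a=\tfrac12\iota_1\beta^2r^2,\qquad
\zeta_b=\iota_1\beta S+\iota_2r,\qquad
\zeta_z=-\eta L\,(rr'+\beta^2SS').
\]
Their derivatives are compactly supported in $(0,\infty)$. So there is a smooth nondecreasing function $\chi$, independent of $\eta\le1$ and of the type, that is zero near zero, is eventually constant, and satisfies $\chi'\ge|\zeta_\ell'|$ for all these functions. For $\lambda\ge0$, let $\xi(\lambda)$ be the bundle with
\[
\xi_{\ell\pm}(\lambda)=\eta M\big(\chi(\lambda)\pm\zeta_\ell(\lambda)\big)\quad\text{for the pairs $\ell$ of block $k$},
\]
and zero elsewhere. It is nondecreasing in $\lambda$, with $\xi(0)=0$. For normalized $p$,
\begin{equation}\label{eq:cost}
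0\le p\cdot\xi(\lambda)=\eta\big(\pi_k\chi(\lambda)+y^k\cdot\zeta(\lambda)\big)=O(\eta\pi_k\min\{1,\lambda\}).
\end{equation}
The expenditure function of the type will be $e(p,\lambda)=\lambda E(p)+p\cdot\xi(\lambda)$.

\begin{lemma}\label{lem:utility}
Each type has a concave utility satisfying Assumption~\ref{as:u} with the following properties. At prices $P>0$ and unit budget, the unique optimal bundle is $\lambda\nabla E(P)+\xi(\lambda)$, where $e(P,\lambda)=1$. Its real income at any reference price $q$ is $e(q,\lambda)$.
\end{lemma}

\begin{proof}
For normalized $p$, the function $e(p,\cdot)$ is an increasing bijection of $[0,\infty)$ with derivative at least $\frac13$. Its second derivative is bounded in absolute value by some $Q>0$ independent of $p$. Its inverse $\Lambda_p$ therefore satisfies $\Lambda_p''\le3Q(\Lambda_p')^2$, which makes $1-\exp(-3Q\Lambda_p)$ concave and increasing. Define the \emph{level} of a bundle $x$ as $\min_p\Lambda_p(p\cdot x)$, over normalized $p$, and let
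\[
u(x)=\min_p\big[1-\exp\big(-3Q\Lambda_p(p\cdot x)\big)\big].
\]
This is a strictly increasing function of the level. It is concave and satisfies Assumption~\ref{as:u}.

A bundle $x$ has level at least $\lambda$ exactly when $p\cdot x\ge e(p,\lambda)$ for all $p\ge0$. By concavity and homogeneity of $E$, the nonnegative bundle $\lambda\nabla E(q)+\xi(\lambda)$ satisfies these inequalities, with equality at $p=q$. So the least cost of level $\lambda$ at $q$ is $e(q,\lambda)$, and the stated bundle is optimal at $P$. For any optimal $x$, the function $p\cdot x-e(p,\lambda)$ is minimized at the interior point $P$. Its gradient vanishes there, which gives uniqueness.
\end{proof}

For a posted price $P$, put $p=P/(P\cdot\1)$ and $W=1/E(P)$. The user's level solves
\begin{equation}\label{eq:level}
\lambda=W-p\cdot\xi(\lambda)/E(p),\qquad\text{so}\qquad0\le W-\lambda=O(\eta\pi_k\min\{1,W\}).
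\end{equation}
Let $\Xi(p,W)$ be the expectation of $\xi(\lambda)^\odd$ over a random type. The next lemma computes this aggregate income effect.

\begin{lemma}\label{lem:income}
Define $X(y,W)\in\R^M$ on a block of group $g$ with coordinates $(a,b,z)$ by
\[
X_a=-\beta^3rr'\,b-\tfrac12\beta^4r^3r'\,a,\qquad
X_b=-(rr'+\beta^2SS')\,b,\qquad
X_z=-L\,(rr'+\beta^2SS'),
\]
where $r=r_g$ and all functions are evaluated at $W$. Then
\[
\norm{\Xi(p,W)/(3\eta^2)-X(y(p),W)}_1=O\big(\eta+W\norm{\sigma(p)}_1\big).
\]
Also, $\norm{X(y,W)-X(y',W)}_1=O(W\norm{y-y'}_1)$.
\end{lemma}

\begin{proof}
The coefficients in $X$ are $O(\min\{1,W\})$, which gives the last claim. For a pair $\ell$ in block $k$, we have $\Xi_\ell/(3\eta^2)=\Ex_\iota\zeta_\ell(\lambda)/\eta$, where the expectation is over the two signs. For the $z$-pair this is $X_z+O(\eta\pi_k)$ by~\eqref{eq:level}, and these errors average to $O(\eta)$.

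Let $\ell$ be the $a$-pair or the $b$-pair, and suppose first that $\pi_k\le6$. By~\eqref{eq:cost}, \eqref{eq:level} and Taylor's theorem,
\[
\zeta_\ell(\lambda)=\zeta_\ell-\frac\eta{E(p)}\,\zeta_\ell'\,\big(\pi_k\chi+a\zeta_a+b\zeta_b\big)+O(\eta^2),
\]
with the functions on the right evaluated at $W$. Averaging over the signs removes $\zeta_\ell$ and $\zeta_\ell'\chi$. Since $S=1$ and $S'=0$ on the support of $r$,
\[
\Ex_\iota\zeta_a'\zeta_a=\tfrac12\beta^4r^3r',\qquad
\Ex_\iota\zeta_a'\zeta_b=\beta^3rr',\qquad
\Ex_\iota\zeta_b'\zeta_a=0,\qquad
\Ex_\iota\zeta_b'\zeta_b=rr'+\beta^2SS'.
\]
Thus $\Ex_\iota\zeta_\ell(\lambda)/\eta=X_\ell/E(p)+O(\eta)$. Since $|E(p)-1|=O(\eta^2+\norm\sigma_1)$, this equals $X_\ell+O(\eta+W\norm\sigma_1)$.

If $\pi_k>6$, then $X_\ell=O(\pi_kW)$. The same bound holds for $\Ex_\iota\zeta_\ell(\lambda)/\eta$, by~\eqref{eq:level} and $\Ex_\iota\zeta_\ell(W)=0$. By~\eqref{eq:pi}, these blocks contribute $O(W\norm\sigma_1)$.
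\end{proof}

\subsection{An Event of High Probability}

Run the policy on this market. Let $p_t,W_t,k_t,\lambda_t$ and $\xi_t=\xi(\lambda_t)$ be the quantities above for user $t$. Note that $p_t$ and $W_t$ are determined before her type is drawn.

\begin{lemma}\label{lem:event}
There are nearly orthogonal $v_0,\dots,v_n$ for which the following hold together with probability at least $1-\delta$:
\begin{enumerate}
\item[(E1)] each block is drawn at most $2n/K$ times;
\item[(E2)] $\avg_t\pi_{k_t}(p_t)\le12/\delta$;
\item[(E3)] $\norm{\avg_t\big(\xi_t^\odd-\Xi(p_t,W_t)\big)}_1\le\eta^3$;
\item[(E4)] $\ip{v_n}{\bar a^g(p_t)}<\tau/2$ for all $t$ and $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix any nearly orthogonal vectors. By a Chernoff bound, (E1) fails with probability at most $Ke^{-n/(3K)}$. By~\eqref{eq:pi} and Markov's inequality, (E2) fails with probability at most $\delta/4$. The terms in (E3) are martingale differences with squared $\norm\cdot_2$-norm $O(\eta^2M)$, so (E3) fails with probability $O(M/(n\eta^4))$. Since $n\ge m^2$ and $m\ge1/\epsilon$, the three probabilities sum to at most $\delta/2$ when $\epsilon$ is small.

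For (E4), draw the $v_i$ independently and uniformly. Consider an auxiliary run in which user $t$ responds as if $G$ were $G^{(t-1)}$. Stop this run if the vectors it needs are not nearly orthogonal. In this run, $p_t$ is independent of $v_l$ for $l\ge t-1$. By Hoeffding's inequality and a union bound, except with probability $O(n^2e^{-c_1h})$ for an absolute $c_1>0$, all the vectors are nearly orthogonal and
\[
\ip{v_l}{\bar a^g(p_t)}<\tau/2\qquad\text{for all $t$, all $g$ and all $l\ge t-1$}.
\]
A purchase at $p_t$ depends on $G$ only through its values and derivatives at the points $\bar a^g(p_t)$. On this event, Lemma~\ref{lem:map}(c) and induction on $t$ show that the true and auxiliary runs coincide, so (E4) holds. Since $n\le e^{\epsilon m}$ and $h=m/(6J)$, the exceptional probability is at most $\delta/2$ when $\epsilon$ is small. Averaging over the vectors completes the proof.
\end{proof}

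\subsection{Efficient Outcomes Far from $\Hc$ Reveal a Fixed Point}

Assume (E1)--(E4), and suppose that $V_n\le\epsilon$ and $\mean(\nu_q)\ge1-\epsilon$. The rest of the argument is deterministic, so $q$ may depend on the whole run. Let $\bar x=\avg_tx_t$ and $\bar\lambda=\avg_t\lambda_t$. By Lemma~\ref{lem:utility}, for every reference price $q'$,
\begin{equation}\label{eq:xt}
x_t=\lambda_t\nabla E(p_t)+\xi_t,\qquad I_t(q')=\lambda_tE(q')+q'\cdot\xi_t .
\end{equation}

\paragraph{Step 1: Real incomes are close to $W_t$.} By (E1), every entry of $\avg_t\xi_t$ is $O(\eta)$. The uniform price $p^0=\1/m$ satisfies $p^0\cdot\nabla E(p_t)\ge E(p^0)=1$, so $\bar\lambda\le p^0\cdot\bar x\le1+\epsilon$. On the other hand, $1-\epsilon\le\bar\lambda E(q)+O(\eta)$. Since $E(q)\le1+O(\eta^2)$, both $\bar\lambda$ and $E(q)$ are $1+O(\eta)$. By~\eqref{eq:E} and Jensen's inequality, $\varrho(\norm{\sigma(q)}_1)=O(\eta)$, so
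\begin{equation}\label{eq:sigma}
\norm{\sigma(q)}_1=o(1).
\end{equation}
From~\eqref{eq:xt}, \eqref{eq:level} and (E2) we obtain, for every $q'$,
\begin{equation}\label{eq:close}
\avg_t|I_t(q)-\lambda_t|=O(\eta),\qquad
\avg_t(I_t(q')-\lambda_t)_+=O(\eta),\qquad
\avg_t|W_t-\lambda_t|=O(\eta).
\end{equation}
This proves the last assertion of the theorem.

Suppose now, for a contradiction, that $\dBL(\nu_q,\Hc)>\delta$. We have $\mean(\nu_q)\le q\cdot\bar x\le1+\epsilon$. So Lemma~\ref{lem:test} applies to the distribution of $I_t(q)/(1+\epsilon)$, and gives a group $g$. Put
\[
\kappa=-\avg_t(r_gr_g')(W_t),\qquad\kappa'=\kappa-\beta^2\avg_t(SS')(W_t).
\]
By~\eqref{eq:close}, $\kappa\ge3\kappa_0-O(\eta)$. For small $\beta$ and $\eta$, both $\kappa$ and $\kappa'$ lie in $[2\kappa_0,\frac14]$.

\paragraph{Step 2: Posted prices are nearly proportional to $q$.} Let $D_t=q\cdot\nabla E(p_t)-E(q)\ge0$. By~\eqref{eq:xt}, $q\cdot x_t-I_t(q)=\lambda_tD_t$. Hence
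\begin{equation}\label{eq:slack}
q\cdot\big((1+\epsilon)\1-\bar x\big)+\avg_t\lambda_tD_t=1+\epsilon-\mean(\nu_q)\le2\epsilon ,
\end{equation}
and both terms on the left are nonnegative.

By homogeneity, $D_t=E(p_t)+\nabla E(p_t)\cdot(q-p_t)-E(q)$, which is a Bregman divergence of $-E$. On $\R^6$, let $\varpi(\sigma^k,y^k)=\sum_{\ell\in k}\varrho(\sigma_\ell)-\varphi(y^k)$. Its Hessian is positive definite everywhere. By~\eqref{eq:Phi} and~\eqref{eq:E}, the function $-E-(\eta^2/M)\sum_k\varpi(\sigma^k,y^k)$ is convex on normalized prices. For $U,U'\in\R^6$,
\[
\varpi(U)-\varpi(U')-\nabla\varpi(U')\cdot(U-U')=\int_0^1s\,(U'-U)^\top\nabla^2\varpi\big(U+s(U'-U)\big)(U'-U)\,ds .
\]
Restrict the integral to points within distance one of $U$. This shows that it is at least a constant times $\min\{1,|U-U'|\}^2$, whenever $U$ lies in a fixed compact set. The coordinates of $q$ on blocks with $\pi_k(q)\le6$ lie in such a set. Let $d_{tk}$ be the distance between the coordinates of $q$ and $p_t$ on block $k$. Then
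\[
\frac1M\sum_{k:\,\pi_k(q)\le6}\min\{1,d_{tk}\}^2=O(D_t/\eta^2).
\]
A good $j$ in such a block has $(q_j-p_{tj})_+=O(\min\{1,d_{tk}\}/m)$. By~\eqref{eq:pi}, the other goods have total $q$-mass at most $2\norm{\sigma(q)}_1$. Therefore
\[
|p_t-q|_1=2\sum_j(q_j-p_{tj})_+=O\big(\sqrt{D_t}/\eta+\norm{\sigma(q)}_1\big).
\]
By Cauchy--Schwarz and~\eqref{eq:slack}, $\avg_t\lambda_t\sqrt{D_t}\le(2\epsilon\bar\lambda)^{1/2}=O(\eta^{3/2})$. Using~\eqref{eq:sigma}, and then~\eqref{eq:close} with $|p_t-q|_1\le2$, we conclude that
\begin{equation}\label{eq:conc}
\avg_t\lambda_t|p_t-q|_1=o(1),\qquad\avg_tW_t|p_t-q|_1=o(1).
\end{equation}

\paragraph{Step 3: Market clearing at $q$.} From now on $\sigma$, $y$ and $\bar a^g$ refer to $q$ unless another price is shown. Define
\[
Z=\nabla\Phi(y)+\avg_tX(y,W_t).
\]
By~\eqref{eq:odd} and~\eqref{eq:xt},
\[
\frac{\bar x^\odd}{3\eta^2}=\avg_t\lambda_t\nabla\Phi(y(p_t))+\frac{\avg_t\xi_t^\odd}{3\eta^2}.
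\]
In the norm $\norm\cdot_1$, the first term is $\nabla\Phi(y)+o(1)$, by~\eqref{eq:Phi}, \eqref{eq:conc} and $\bar\lambda=1+O(\eta)$. The second is $\avg_tX(y,W_t)+o(1)$, by (E3), Lemma~\ref{lem:income}, \eqref{eq:sigma} and~\eqref{eq:conc}. Hence
\begin{equation}\label{eq:Z}
\norm{\bar x^\odd/(3\eta^2)-Z}_1=o(1).
\end{equation}
In each pair, consumption of the less consumed good falls short of $1+\epsilon$ by at least $2|\bar x_\ell^\odd|$. So~\eqref{eq:slack} gives
\[
\avg_\ell\Big[\big(1+\sigma_\ell-y_\ell\sgn\bar x_\ell^\odd\big)\,\frac{|\bar x_\ell^\odd|}{3\eta^2}\Big]\le\frac{2\epsilon}{3\eta^2}=o(1),
\]
where every term is nonnegative. Apply Markov's inequality to this bound, to~\eqref{eq:sigma} and to~\eqref{eq:Z}. It follows that all but an $o(1)$ fraction of the pairs satisfy
\begin{equation}\label{eq:vi}
|\sigma_\ell|\le1/L,\qquad\text{and}\qquad|Z_\ell|\ge1/L\ \Longrightarrow\ y_\ell\sgn Z_\ell\ge1-2/L .
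\end{equation}
As $J$ is fixed, all but an $o(1)$ fraction of the blocks of group $g$ satisfy~\eqref{eq:vi} in all three pairs.

\paragraph{Step 4: The fixed point.} Let $k$ be such a block, with coordinates $(a,b,z)$. They are at most $1+1/L<2$ in absolute value, so the cutoffs are inactive. From~\eqref{eq:phi} and the definitions of $F$ and $X$,
\begin{align*}
Z_z&=L(\kappa'-z)-\tfrac12\psi'(z)b^2,\\
Z_b&=(\kappa'-\psi(z))\,b+\theta\big(G_k(\bar a^g)-a\big),\\
|Z_a-\beta^3\kappa b|&\le C_0(\beta^4+\theta)\le\beta^3\kappa_0/2,
\end{align*}
where the last inequality holds by the choice of $\beta$ and $\theta$.

Take $C_0\ge 1+2\max_{|z|\le2}|\psi'(z)|$. If $\kappa'-z>C_0/L$, then $Z_z\ge1$, and~\eqref{eq:vi} gives $z\ge1-2/L>\kappa'$. If $z-\kappa'>C_0/L$, it gives $z\le-1+2/L<\kappa'$. Both are contradictions, so $|z-\kappa'|\le C_0/L$. For large $L$ this implies $\psi(z)=z$, and hence
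\[
\big|Z_b-\theta\big(G_k(\bar a^g)-a\big)\big|\le2C_0/L .
\]

Suppose that $G_k(\bar a^g)-a\ge\tau/4$. For large $L$ we get $Z_b\ge1/L$, so $b\ge1-2/L\ge\frac12$ by~\eqref{eq:vi}. Then $Z_a\ge\beta^3\kappa_0/2\ge1/L$, so $a\ge1-2/L$. This gives $G_k(\bar a^g)>1$, which is impossible. Reversing all signs excludes $G_k(\bar a^g)-a\le-\tau/4$.

On the remaining blocks of the group, $|G_k(\bar a^g)-\bar a_k|\le4$. Hence $\norm{G(\bar a^g)-\bar a^g}_1\le\tau/4+o(1)\le\tau/3$, and Lemma~\ref{lem:map}(b) gives $\ip{v_n}{\bar a^g}>\tau$. By~\eqref{eq:conc} and $\bar\lambda=1+O(\eta)$, some $t$ has $|p_t-q|_1=o(1)$. For this $t$, $\ip{v_n}{\bar a^g(p_t)}>\tau-o(1)$. This contradicts (E4) and proves the theorem. \qed

\section{Proof of Corollary~\ref{cor:lower}}\label{app:cor}

Let $Y,Y'$ be independent and uniform on $[0,2]$. Since $\Ex\log Y=\log2-1$, we can fix $a>0$ with $\Ex\log(a+Y)\le\log2-1+\delta/2$. Write $\mu\in\Hc$ as the distribution of $ZY$, and let $Z'$ be an independent copy of $Z$. Jensen's inequality in $Z$ and $Z'$ gives
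\[
\int_0^\infty T_\mu^2=\Ex\min\{ZY,Z'Y'\}\le\Ex\min\{Y,Y'\}=\tfrac23,\qquad
\int\log(a+y)\,d\mu(y)\le\Ex\log(a+Y).
\]
Both functionals of $\mu$ are weakly continuous on the compact set of distributions with mean at most two. For the first, this follows from $T_\mu(y)^2\le\min\{1,4/y^2\}$. For the second, it follows from the sublinear growth of the logarithm. They are therefore uniformly continuous for $\dBL$.

Apply Theorem~\ref{thm:lower} with a sufficiently small $\delta'\le\delta$, and decrease $\epsilon$ so that $\epsilon\le\delta'$. Part (i) follows from the first bound and $\mean(\nu_q)\ge1-\epsilon$. For (ii), let $q$ attain $\Delta_n$. Every reference price $q'$ satisfies
\[
\avg_t\log I_t(q')\le\avg_t\log(a+I_t(q))+\delta'/a\le\log2-1+\delta .
\]
For (iii), suppose that $R_n<\epsilon n$. By Jensen's inequality some $q$ has $\mean(\nu_q)\ge e^{-\epsilon}\ge1-\epsilon$. Then (ii) gives $R_n\ge0.2n$, a contradiction. \qed

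\section{Proofs of Results in Section~\ref{sec:upper}}\label{app:upper}

\subsection{Proof of Theorem~\ref{thm:upper}}

In this appendix, constants in $O(\cdot)$ are absolute.

\paragraph{Feasibility.} Let $r=1-B/n$. Since $B^2\le n$, we have $r\ge1-\epsilon_n\ge\frac12$. The budget constraint gives $p_t\cdot x_t\le Y_tw_t\le A$, so $x_{tj}\le s_{tj}/B$. By induction, $rB\le s_{tj}\le B+(t-1)r\le n$ for all $t\le n+1$. Hence $\sum_tx_t=n\1-s_{n+1}\le n\1$, which proves (i). We also obtain $A/n\le p_{tj}\le2A$.

\paragraph{The average price.} The number $d=(r-x_{tj})/s_{tj}$ lies in $[-\epsilon_n,\epsilon_n]$. Therefore
\[
\log\frac{s_{t+1,j}}{s_{tj}}\ge d-d^2\ge d-\epsilon_n|d|\ge\frac{(1-\epsilon_n)r-(1+\epsilon_n)x_{tj}}{s_{tj}} .
\]
Sum over $t$ and $j$, and multiply by $AB/n$. The left side becomes at most $ABm\log(n)/n\le A\epsilon_n$. Thus $(1-\epsilon_n)^2\,\bar p\cdot\1\le(1+\epsilon_n)\avg_tY_tw_t+A\epsilon_n$, which implies
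\begin{equation}\label{eq:avgprice}
\bar p\cdot\1\le\avg_tY_tw_t+16A\epsilon_n .
\end{equation}

\paragraph{Real incomes.} Fix a vector $q'>0$ and a number $y>0$. For each type $(w,u)$, let $z=z(w,u)$ be optimal at prices $q'$ and budget $yw$. If $p_t\cdot z(w_t,u_t)\le Y_tw_t$, then user $t$ can afford this bundle, and~\eqref{eq:rp} gives $I_t(q')\ge y$. Let $\Ex_t$ denote expectation given the history before round $t$. That history determines $p_t$, while $Y_t$ and the type are independent of it and of each other. Hence
\[
\Ex_t\big[w_t\mathbb I\{I_t(q')\ge y\}\big]\ge\Ex_{(w,u)\sim\D}\big[w\,T_\mu(p_t\cdot z/w)\big].
\]
The function $T_\mu$ is convex and nonincreasing, and $q'\cdot z\le yw$. So on every run with $\bar p\le q'$,
\begin{equation}\label{eq:jensen}
\avg_t\Ex_t\big[w_t\mathbb I\{I_t(q')\ge y\}\big]\ge T_\mu(y)\,\Ex w .
\end{equation}

Let $q'$ range over the vectors whose entries are integer powers of $1+1/n$ in $[A/n,4A]$, and let $y$ range over $A/n,2A/n,\dots,A$. There are $n^{O(m)}$ such pairs. By the Azuma--Hoeffding inequality and a union bound, the following hold together with probability at least $1-1/n$:
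\begin{itemize}
\item for every pair, $\avg_tw_t\mathbb I\{I_t(q')\ge y\}$ is within $O(\epsilon_n)$ of the left side of~\eqref{eq:jensen};
\item $|\hat w-\Ex w|=O(\epsilon_n)$ and $\avg_tY_tw_t\le\hat w+O(A\epsilon_n)$.
\end{itemize}
On this event, let $q'$ be the smallest grid vector with $q'\ge\bar p$. By~\eqref{eq:jensen}, $\nu_{q'}([y,\infty))\ge T_\mu(y)-O(\epsilon_n/\underline w)$ at each grid value of $y$. Since tails are monotone,
\[
\int_0^\infty(T_\mu-T_{\nu_{q'}})_+\le A/n+O(A\epsilon_n/\underline w).
\]
By~\eqref{eq:avgprice}, $q'\le(1+1/n)\bar p\le(1+\rho)q$ for some $\rho=O(A\epsilon_n/\underline w)$. Real incomes are monotone and homogeneous in the price vector, so $T_{\nu_q}(y)\ge T_{\nu_{q'}}((1+\rho)y)$. Also, $\int_0^\infty[T_\mu(y)-T_\mu((1+\rho)y)]\,dy\le\rho$. Hence $\int(T_\mu-T_{\nu_q})_+=O(A\epsilon_n/\underline w)$.

Feasibility gives $\int T_{\nu_q}\le1=\int T_\mu$. Therefore
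\[
\Delta_n\le1-\mean(\nu_q)\le\dW(\nu_q,\mu)\le2\int_0^\infty(T_\mu-T_{\nu_q})_+=O(A\epsilon_n/\underline w),
\]
which proves (ii).

\paragraph{The uniform lottery.} The functionals $\int T_\nu$ and $\int T_\nu^2$ are Lipschitz for $\dW$, and they equal $1$ and $\frac23$ at the uniform distribution on $[0,2]$. This gives the claim about the Gini coefficient.

For the regret, take the deterministic vector $q'=\Ex\bar p$, and define $z$ as above. Since $p_t$ is independent of the type of user $t$, every type $(w,u)$ and every $y>0$ satisfy
\[
\avg_t\Pr\big[I_t(q')\ge y\mid(w_t,u_t)=(w,u)\big]\ge\avg_t\Ex\Big[1-\frac{p_t\cdot z}{2w}\Big]\ge1-\frac y2 .
\]
By this stochastic dominance, $\Ex\sum_tw_t\log(1/I_t(q'))\le(1-\log2)\,n\,\Ex w$. Rescaling $q'$ to a reference price adds $n\hat w\log(q'\cdot\1/\hat w)\le n(q'\cdot\1-\hat w)$ to the sum. By~\eqref{eq:avgprice} with $A=2$, the expectation of this term is at most $32n\epsilon_n$. This proves (iii). \qed

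\subsection{Proof of Corollary~\ref{cor:char}}

Suppose that $\mu\notin\Hc$ has mean one. Since $\Hc$ is closed, we can apply Theorem~\ref{thm:lower} with $\delta<\frac12\min\{1,\dBL(\mu,\Hc)\}$ and $\epsilon\le\delta$. If $\dW(\nu_q,\mu)\le\epsilon$, then $\mean(\nu_q)\ge1-\epsilon$ and $\dBL(\nu_q,\Hc)>\delta$. For all large $m$ there is thus a market in which, with probability at least $1-\delta$, either $V_n>\epsilon$ or no such $q$ exists. So $\mu$ is not attainable.

Conversely, write $\mu\in\Hc$ as the distribution of $ZY$ with $\Ex Z=1$. Clip $Z$ to $[1/m,m^{1/4}]$ and rescale it to have mean one. This gives distributions $\mu_m\in\Hc$ with no atom at zero and with $A=O(m^{1/4})$, such that $\dW(\mu_m,\mu)\to0$. For $n=m^2$ we have $A\epsilon_n\to0$, so Theorem~\ref{thm:upper} shows that $\mu$ is attainable. \qed

\section{Proof of Theorem~\ref{thm:offline}}\label{app:offline}

If $u_i(\1)=0$, then $u_i$ vanishes identically and may be replaced by any nonzero linear utility. We may therefore scale the utilities so that $u_i(\1)=1$. Let $\gamma=\epsilon/6$, $\rho=\gamma\min_iw_i$ and $R=2m/\rho$. All cost queries use the box $[0,R]^m$.

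\paragraph{A monotone demand.} Fix a user $i$. Define levels $L_0=0$ and $L_l=(w_i/4)(1+\gamma)^{l-1}$ for $1\le l\le H$, where $H$ is the largest index with $L_H\le u_i(R\1)$. As $u_i(R\1)\le R$, the number $H$ is polynomially bounded. Let $z_l(p)$ be a cheapest bundle in the box with utility at least $L_l$, taking $z_0=0$. Its cost $e_l(p)$ is concave in $p$ and nondecreasing in $l$. Put
\[
c_l(p)=\min\{e_l(p)/w_i,\sqrt2\},\qquad c_{H+1}=\sqrt2,\qquad
X_i(p)=\sum_{l=0}^H\big(c_{l+1}(p)-c_l(p)\big)\,z_l(p).
\]
The weights are nonnegative and sum to $\sqrt2$. A bundle with positive weight costs exactly $w_ic_l(p)$ at $p$, and at least $w_ic_l(p')$ at any $p'\ge0$. The first fact gives $p\cdot X_i(p)\le w_i\int_0^{\sqrt2}y\,dy=w_i$. Let $d_l=c_l(p)-c_l(p')$, so that $d_0=d_{H+1}=0$. The two facts together give
\begin{equation}\label{eq:mono}
(p-p')\cdot\big(X_i(p)-X_i(p')\big)\le w_i\sum_{l=0}^Hd_l(d_{l+1}-d_l)=-\frac{w_i}2\sum_{l=0}^H(d_{l+1}-d_l)^2\le0 .
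\end{equation}
This is a discrete form of the law of demand of \citet{hild}; compare \citet{nguyen}.

\paragraph{Clearing the market.} Let $\mathcal P=\{p\ge0:p\cdot\1\le2\}$. We use the following property of the ellipsoid method~\citep{nor}. Given an oracle for any map $F:\mathcal P\to\R^m$ with norm at most $\bar F$, it finds points $p_t\in\mathcal P$ and convex weights $\alpha_t$ such that
\[
\sum_t\alpha_tF(p_t)\cdot(p-p_t)\le\rho\qquad\text{for all }p\in\mathcal P,
\]
using a number of calls and operations polynomial in $m$ and $\log(\bar F/\rho)$. The points are ellipsoid centers, and the weights can be found by a linear program.

Apply this to $F=\sum_iX_i-\1$. Let $\bar p=\sum_t\alpha_tp_t$ and $\bar X_i=\sum_t\alpha_tX_i(p_t)$. Let $s_i=\sum_t\alpha_tp_t\cdot X_i(p_t)\le w_i$. Summing~\eqref{eq:mono} over pairs of points with weights $\alpha_t\alpha_{t'}$ gives $\bar p\cdot\bar X_i\ge s_i$. The guarantee above can be written as
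\[
\Big(\sum_i\bar X_i-\1\Big)\cdot(p-\bar p)+\sum_i\big(\bar p\cdot\bar X_i-s_i\big)\le\rho .
\]
Substitute in turn $p=\bar p$, then $p=0$, and then $\bar p$ with one coordinate increased by $\frac12$. This yields
\begin{equation}\label{eq:clear}
\bar p\cdot\bar X_i\le w_i+\rho,\qquad\bar p\cdot\1\le1+\rho,\qquad\sum_i\bar X_i\le(1+2\rho)\1 .
\end{equation}
Set $q=(\bar p+(\rho/m)\1)/(1+2\rho)$. Then $q\cdot\1\le1$ and $q\cdot\bar X_i\le w_i+2\rho$. The bundles $\bar X_i/(1+2\gamma)$ are thus affordable at $q$ and jointly feasible. The unallocated goods are worth at most the total unspent budget. Divide them among the users in proportion to their unspent budgets. The resulting bundles $x_i$ are affordable and sum to $\1$.

\paragraph{Utility guarantee.} Let $z$ be optimal for user $i$ at $q$, and let $v=u_i(z)\ge u_i(w_i\1)\ge w_i$. Since $q_j\ge\rho/(2m)$, the bundle $z$ lies in the box. For $\sqrt2-1\le y\le1$, the bundle $yz/(1+2\rho)$ costs at most $yw_i$ at $\bar p$. By concavity, its utility is at least $yv/(1+2\rho)\ge L_1$. So there is a level $l$ with
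\[
L_l\ge\frac{yv}{(1+2\gamma)^2},\qquad e_l(\bar p)\le yw_i .
\]
In the sum defining $\bar X_i$, the bundles of level $l$ or higher have total weight
\[
\sum_t\alpha_t\big(\sqrt2-c_l(p_t)\big)\ge\sqrt2-e_l(\bar p)/w_i\ge\sqrt2-y,
\]
by concavity of $e_l$. Order the bundles by decreasing level, keep the first unit of weight, and discard the rest. By monotonicity and concavity of $u_i$,
\[
u_i(x_i)\ge\frac{u_i(\bar X_i)}{1+2\gamma}\ge\frac v{(1+2\gamma)^3}\int_0^1\min\{1,\sqrt2-a\}\,da=\frac{(2\sqrt2-2)\,v}{(1+2\gamma)^3}\ge(2\sqrt2-2-\epsilon)\,v .
\]

For explicit piecewise-linear concave utilities, each cost query is a linear program. To work with rational numbers, run the argument with $\epsilon/2$ and replace $\sqrt2$ by a rational number in $[\sqrt2-\epsilon/100,\sqrt2]$. This preserves affordability, \eqref{eq:mono} and the bound $yv/(1+2\rho)\ge L_1$, and it lowers the last integral by at most $\epsilon/100$. \qed

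\end{document}
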